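\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\A{\mathcal A}
\newcommand\M{\mathcal M}
\newcommand\JJ{\mathcal J}
\newcommand\EE{\mathcal E}
\newcommand\Sa{\mathcal S}
\newcommand\TT{\mathcal T}
\newcommand\OO{\mathcal O}
\newcommand\ep{\varepsilon}
\newcommand\hp{\widehat\varphi}
\newcommand\wt{\widetilde}

\title{Sharp asymptotics and uniqueness in the singular limit of periodic metric grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact rate at which nonlinear Schr\"odinger ground states on a periodic metric grid with edges of order $\ep$ approach those on $\R^d$. On every $\Z^d$--periodic metric graph, $d\ge2$, and for every Sobolev subcritical power, the action level has a complete expansion in powers of $\ep^2$, with an explicit and strictly negative first correction. The same holds for the energy at $L^2$--subcritical powers. On cubic grids with integer powers we also show that, for small $\ep$, the action ground state is unique up to translations and sign, and symmetric about a vertex. Finally, the sharp $d$--dimensional Gagliardo--Nirenberg constants are attained on every periodic grid, and strictly exceed the normalized Euclidean ones.
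\end{abstract}

\maketitle

\section{Introduction}

Periodic metric grids are networks of intervals that repeat along $d$ independent directions. When their edges shrink, they are expected to behave like $\R^d$. To use either model in place of the other, one has to know how large the error is and which features of the network survive at small scales. We study these questions for the equation
\begin{equation}\label{eq:nls}
-\Delta u+\omega u=|u|^{p-2}u\quad\text{in }\R^d,\qquad d\ge2,\quad\omega>0,\quad 2<p<2^*,
\end{equation}
where $2^*=2d/(d-2)$, and $2^*=\infty$ if $d=2$. Up to translations, \eqref{eq:nls} has a unique positive $H^1$ solution $\varphi_\omega$, which we take radial \cite{GNN,Kw}. It minimizes the action $\frac12\|\nabla u\|_2^2+\frac\omega2\|u\|_2^2-\frac1p\|u\|_p^p$ on the Nehari manifold, with value $\JJ_0(\omega)$. If $p<2+\frac4d$, for each $\mu>0$ there is exactly one frequency $\omega_\mu$ such that $\phi_\mu:=\varphi_{\omega_\mu}$ has mass $\|\phi_\mu\|_2^2=\mu$. This function minimizes the energy $\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p$ at mass $\mu$, with value $\EE_0(\mu)$.

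Dovetta \cite{D} proved that ground states on the cubic grid of edgelength $\ep$ converge to these solutions, and also discussed the triangular and hexagonal grids. His bound for the error on the levels is $O(\ep)$ if $p\le\frac{2^*}2+1$, and $O(\ep^{\frac{d-2}2(2^*-p)-\gamma})$ for every $\gamma>0$ otherwise. He left open whether these rates are sharp, and noted that the symmetry of ground states was unknown. He and Ji \cite{HJ} recently obtained the same rates with $\gamma=0$ on lattice graphs, by an argument that also applies to metric grids. Singular limits with concentrated nonlinearities are treated in \cite{BBDT}.

Three questions arise. What is the true rate? What happens on an arbitrary periodic grid? And, since \eqref{eq:nls} is translation invariant while the grid is not, where is the ground state centred? We answer the first two completely, and the third for cubic grids and integer powers.

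\section{Setting and main results}

A \emph{$d$--dimensional periodic grid} is here any connected metric graph $\G$ on which $\Z^d$ acts freely by length--preserving automorphisms, with a quotient $\K$ made of finitely many bounded edges. We orient the edges periodically, fix a vertex $o$, and write $\langle\cdot\rangle$ for the mean over $\K$.

We map $\G$ to $\R^d$ by the standard realization of Kotani and Sunada \cite{KS}. Among maps with $X(k\cdot s)=X(s)+k$ for $k\in\Z^d$, minimize $\langle|X'|^2\rangle$. A minimizer is affine on the edges and satisfies the Kirchhoff conditions. Moreover $\langle X'\otimes X'\rangle$ is positive definite, since $\xi\cdot X$ is nonconstant for $\xi\neq0$. After an affine change of coordinates, $X(o)=0$ and, with $\tau:=X'$ and some invertible matrix $\Lambda$,
\begin{equation}\label{eq:X}
X(k\cdot s)=X(s)+\Lambda k,\qquad\langle\tau\otimes\tau\rangle=I/d,\qquad\langle\tau\zeta'\rangle=0\quad\forall\zeta\in H^1(\K).
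\end{equation}
Let $\chi$ be the matrix--valued solution on $\K$ of $-\chi''=\tau\otimes\tau-I/d$, continuous, with Kirchhoff conditions and zero mean. Using the Frobenius norm, set
\[
\rho:=\frac{|\K|}{|\det\Lambda|},\qquad c_\G:=\frac{\big\langle2|\chi'|^2+(\operatorname{tr}\chi')^2\big\rangle}{2(d+2)}.
\]
Since $\tau\otimes\tau$ has rank at most one and $d\ge2$, we always have $c_\G>0$. On the cubic, triangular and hexagonal grids with unit edges, $X$ is the usual embedding and $\chi=\frac12s(1-s)(\tau\otimes\tau-I/d)$ on each edge. In these three cases $\rho=d$, $2\sqrt3$, $2/\sqrt3$ respectively, and
\[
c_\G=\frac{d-1}{12\,d(d+2)}.
\]

Let $\G_\ep=\{\ep s:s\in\G\}$ be $\G$ with all lengths multiplied by $\ep$. We give it the measure $dm_\ep=\ep^{d-1}\rho^{-1}dx$, denote by $|\cdot|_q$ the norm of $L^q(m_\ep)$, and define on real $H^1(\G_\ep)$
\[
E_\ep(u):=\frac d2|u'|_2^2-\frac1p|u|_p^p,\qquad J_{\omega,\ep}(u):=E_\ep(u)+\frac\omega2|u|_2^2 .
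\]
Action and energy ground states are the minimizers in
\[
\JJ_\ep(\omega):=\inf\{J_{\omega,\ep}(u):u\ne0,\ J_{\omega,\ep}'(u)u=0\},\qquad\EE_\ep(\mu):=\inf\{E_\ep(u):|u|_2^2=\mu\}.
\]
Up to sign, they are positive solutions, with Kirchhoff conditions, of
\begin{equation}\label{eq:nlsG}
-d\,u''+\omega u=|u|^{p-2}u\quad\text{on }\G_\ep .
\end{equation}
On cubic grids, these levels are the quantities $\ep^{d-1}\wt\JJ_{\G_\ep^d}(\omega)$ and $\ep^{d-1}\wt\EE_{\G_\ep^d}(d\mu/\ep^{d-1})$ of \cite{D}.

The extension $\A u:\R^d\to\R$ takes the value $u(\ep(k\cdot o))$ at $\ep\Lambda k$, and is affine on the images under $\ep\Lambda$ of the simplexes $k+\{0\le x_{i_1}\le\dots\le x_{i_d}\le1\}$. On cubic grids it is the operator of \cite{D}. Conversely, for $F=F(z,s)$ on $\R^d\times\K$ and $y\in\R^d$, we define a function on $\G_\ep$ by
\[
F^y(\ep s):=F(\ep X(s)-y,s).
\]
We also write $\|u\|_\ep^2=(u,u)_\ep:=d|u'|_2^2+|u|_2^2$. We begin with the action.

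\begin{theorem}\label{thm:action}
Let $\G$ be any $d$--dimensional periodic grid, $p\in(2,2^*)$ and $\omega>0$. As $\ep\to0$:
\begin{itemize}
\item[(i)] $\JJ_\ep(\omega)$ has a complete asymptotic expansion in powers of $\ep^2$, and
\[
\JJ_\ep(\omega)=\JJ_0(\omega)-c_\G\|\Delta\varphi_\omega\|_2^2\,\ep^2+O(\ep^4);
\]
\item[(ii)] there are functions $U_k(z,s)$, with $U_0=\varphi_\omega$, $U_1=0$ and $U_2-\langle U_2\rangle=\chi:\nabla^2\varphi_\omega$, such that for every $N$ and every positive ground state $u_\ep$
\[
\inf_{y\in\R^d}\Big\|u_\ep-\sum_{k\le N}\ep^kU_k^y\Big\|_\ep\le C_N\ep^N;
\]
\item[(iii)] for every positive ground state $u_\ep$ there is $y_\ep\in\R^d$ such that
\[
\|\A u_\ep(\cdot+y_\ep)-\varphi_\omega\|_{L^2\cap L^\infty}\le C\ep^2,\qquad C^{-1}\ep\le\|\A u_\ep(\cdot+y_\ep)-\varphi_\omega\|_{H^1}\le C\ep .
\]
\end{itemize}
\end{theorem}

There is a counterpart at fixed mass. Set $\beta:=\frac p{p-2}-\frac d2$, so that $\beta>1$ exactly when $p<2+\frac4d$.

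\begin{theorem}\label{thm:energy}
Let $\G$ be any $d$--dimensional periodic grid, $p\in(2,2+\frac4d)$ and $\mu>0$. Energy ground states exist, and each of them is an action ground state at some frequency $\omega_\ep$. Both $\EE_\ep(\mu)$ and $\omega_\ep$ have complete expansions in powers of $\ep^2$, and
\begin{align*}
\EE_\ep(\mu)&=\EE_0(\mu)-c_\G\|\Delta\phi_\mu\|_2^2\,\ep^2+O(\ep^4),\\
\omega_\ep&=\omega_\mu+\frac{2(\beta+1)}{(\beta-1)\mu}\,c_\G\|\Delta\phi_\mu\|_2^2\,\ep^2+O(\ep^4).
\end{align*}
Positive energy ground states satisfy Theorem \ref{thm:action}(iii) with $\phi_\mu$ in place of $\varphi_\omega$.
\end{theorem}

Thus the rates for metric grids in \cite{D,HJ} are never sharp: the error on the levels is exactly of order $\ep^2$, whatever the power and the grid. The proofs use two--scale expansions, a classical tool in homogenization \cite{BLP} that was applied to solitons in periodic potentials in \cite{IW}. The passage from action to energy uses the duality of \cite{DST}.

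The expansion of the action does not depend on the centre $y$ at any order, so it cannot locate the ground state. The next theorem does so by measuring an exponentially small effect. Write $\varphi:=\varphi_1=\int\hp(\xi)e^{iz\cdot\xi}d\xi$ and
\[
t_*:=\sup\{t\ge0:e^{t|\xi|}\hp\in L^1(\R^d)\}.
\]

\begin{theorem}\label{thm:unique}
Let $\G$ be the cubic grid and let $p\in(2,2^*)$ be an integer.
\begin{itemize}
\item[(i)] If $\ep\sqrt\omega$ is small enough, the positive action ground state is unique up to translations in $\ep\Z^d$. After such a translation, it is invariant under all permutations and sign changes of the coordinates.
\item[(ii)] We have $0<t_*<\infty$. For $\omega=1$, small $\ep$ and $m=1,\dots,d$, equation \eqref{eq:nlsG} has a solution $u_{\ep,m}$, symmetric about the centre of an $m$--dimensional face of $[0,\ep]^d$, with
\[
J_{1,\ep}(u_{\ep,m})-\JJ_\ep(1)=(m+o(1))\,b_\ep,\qquad b_\ep=e^{-(2\pi t_*+o(1))/\ep},
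\]
where $b_\ep$ does not depend on $m$.
\end{itemize}
\end{theorem}

This covers the cubic equation ($p=4$) in dimensions two and three. The number $b_\ep$ is the Peierls--Nabarro barrier. For the discrete cubic equation, Jenkinson and Weinstein \cite{JW} constructed the analogous symmetric states and proved an exponential upper bound on the barrier. Symmetric states on a $\Z$--periodic graph are constructed in \cite{PS}. To obtain (i) we also need the sign of the barrier and a lower bound on it. We get them by replacing a Fourier transform with its modulus, a device used in $\R^d$ in \cite{BLS}. The argument needs a polynomial nonlinearity, and we leave uniqueness open for non--integer $p$ and for other grids.

Finally, for $q\in(2,2^*)$ put $\theta=\theta_q:=d(\frac12-\frac1q)$. Let $K_{q,\G}$ be the best constant in
\[
\|u\|_{L^q(\G)}^q\le K_{q,\G}\|u\|_{L^2(\G)}^{(1-\theta)q}\|u'\|_{L^2(\G)}^{\theta q},
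\]
with norms taken with respect to $dx$, and let $K_{q,\R^d}$ be its Euclidean analogue.

\begin{theorem}\label{thm:GN}
On every $d$--dimensional periodic grid and for every $q\in(2,2^*)$, the constant $K_{q,\G}$ is attained and
\[
K_{q,\G}>\big(d^{d/2}/\rho\big)^{\frac{q-2}2}K_{q,\R^d}.
\]
In particular, for $q=2+\frac4d$ the energy $\frac12\|u'\|_{L^2(\G)}^2-\frac1q\|u\|_{L^q(\G)}^q$ has a ground state at the critical mass $(q/(2K_{q,\G}))^{d/2}$.
\end{theorem}

On cubic grids with $d\ge3$, attainment for $q$ equal or close to $2^*$ is due to \cite{HJ}. Attainment for $q<2+\frac4d$ was an open problem of \cite{D}. The last assertion settles the endpoint case $q=4$ on the square grid, left undecided in \cite{ADST}; see also the account in \cite{BCDT}.

Theorem \ref{thm:GN} contradicts the second half of \cite[Theorem 2.5]{D}, which asserts equality for $q\ge2+\frac4d$ and non--attainment for $q>2+\frac4d$. That statement rests on \cite[Lemma 7.2]{D}, whose proof reads $\|v'\|_2^{2-\theta q}\ge c\|v\|_2^{(1-\theta)q}$ as a lower bound on $\|v'\|_2$. Since $2-\theta q<0$ there, it is an upper bound. The convergence theorems of \cite{D} do not use that lemma.

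Sections \ref{sec:prel} and \ref{sec:approx} contain compactness estimates and the construction of approximate solutions. Theorems \ref{thm:action}--\ref{thm:energy} are proved in Section \ref{sec:proof}, Theorem \ref{thm:unique} in Section \ref{sec:unique}, and Theorem \ref{thm:GN} in Section \ref{sec:gn}.

\medskip
\noindent\emph{Notation:} $c,C$ are positive constants independent of $\ep$, and $f(u):=|u|^{p-2}u$. The map $u\mapsto\omega^{1/(p-2)}u(\sqrt\omega\,\cdot)$ gives
\begin{equation}\label{eq:scal}
\JJ_\ep(\omega)=\omega^\beta\JJ_{\ep\sqrt\omega}(1)
\end{equation}
and matches the ground states. We therefore take $\omega=1$ unless stated otherwise.

\section{Restriction, extension and compactness estimates}\label{sec:prel}

Besides uniqueness, we use two known facts on $\varphi$. First, $|z|^{(d-1)/2}e^{|z|}\varphi(z)$ has a positive limit at infinity \cite{GNN}. Second, the kernel in $H^1(\R^d)$ of
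\[
L:=-\Delta+1-(p-1)\varphi^{p-2}
\]
is spanned by $\partial_1\varphi,\dots,\partial_d\varphi$ \cite{Kw,CGNT}. Let $\mathscr E_r$ be the space of smooth functions whose derivatives of every order $\ge0$ are $O(e^{-b|z|})$ for every $b<r$.

\begin{lemma}\label{lem:decay}
We have $\varphi\in\mathscr E_1$, and $\varphi^{r-j}a_1\cdots a_j\in\mathscr E_r$ for $r>0$, $j\ge0$ and $a_i\in\mathscr E_1$. If $g\in\mathscr E_1$ and $\int g\nabla\varphi=0$, then $La=g$ has a unique solution $a\in\mathscr E_1$ with $\int a\nabla\varphi=0$.
\end{lemma}

\begin{proof}
The kernel $G$ of $(1-\Delta)^{-1}$ and its gradient belong to $L^1(e^{b|z|}dz)$ for $b<1$. Also, $\varphi\ge c_be^{-b|z|}$ for $b>1$. Induction in $\partial^\alpha\nabla\varphi=\nabla G*\partial^\alpha\varphi^{p-1}$ gives the first claim, and the Leibniz rule gives the second. The solution $a$ exists by the Fredholm alternative and belongs to every $H^k$. Each use of $a=G*(g+(p-1)\varphi^{p-2}a)$ improves the decay rate of all its derivatives by any amount less than $p-2$, up to any $b<1$.
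\end{proof}

By \eqref{eq:X}, $\int F^y\,dm_\ep=\big\langle\ep^d|\det\Lambda|\sum_kF(\ep\Lambda k+\ep X(s)-y,s)\big\rangle$. This is uniformly bounded for $\ep\le1$ if $|F|\le Ce^{-c|z|}$. If the functions $F(\cdot,s)$ form a bounded set of the Schwartz class, Poisson summation gives, uniformly in $y$,
\begin{equation}\label{eq:poisson}
\int F^y\,dm_\ep=\int_{\R^d}\langle F\rangle\,dz+O(\ep^N)\qquad\text{for every }N.
\end{equation}

\begin{lemma}\label{lem:ext}
For $\ep\le1$ and $q\in[2,2^*)$,
\begin{equation}\label{eq:ext}
\big|\,|u|_q-\|\A u\|_q\big|\le C\ep^{1-\theta_q}\|u\|_\ep,\qquad\|\A u\|_{H^1}+|u|_q+\ep^{d/2}|u|_\infty\le C\|u\|_\ep .
\end{equation}
Suppose that $\ep\to0$, $\|u_\ep\|_\ep\le C$ and $\A u_\ep\rightharpoonup u$ in $H^1(\R^d)$. Then, for every Schwartz function $\zeta$ and for $g(t)=t$, $t^2$ or $f(t)$,
\begin{equation}\label{eq:weak}
\int g(u_\ep)\zeta^0\,dm_\ep\to\int_{\R^d}g(u)\zeta,\qquad(u_\ep,\zeta^0)_\ep\to(u,\zeta)_{H^1}.
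\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of one edge from each orbit. Let $\mathcal F^*$ be a compact connected subgraph containing $\mathcal F$ and the vertices $k\cdot o$, $k\in\{0,1\}^d$. Put $u_k=u(\ep(k\cdot o))$, and let $\delta_k$ be the oscillation of $u$ on $\ep(k\cdot\mathcal F^*)$. These sets have bounded overlap, so Cauchy--Schwarz gives $\sum\delta_k^2\le C\ep^{2-d}|u'|_2^2$. Hence
\[
\Big(\ep^d\sum\delta_k^q\Big)^{1/q}\le C\ep^{1-\theta_q}|u'|_2 .
\]
On $\ep(k\cdot\mathcal F)$ we have $|u-u_k|\le\delta_k$. On the cell $\ep\Lambda(k+[0,1)^d)$, which has the same measure, $|\A u-u_k|+\ep|\nabla\A u|\le C\delta_k$. This and the Sobolev inequality in $\R^d$ prove \eqref{eq:ext}.

Replacing $u_\ep$ and $\zeta$ by constants on each of these sets, we find for $b\in L^\infty(\K)$
\[
\int g(u_\ep)(b\zeta)^0\,dm_\ep=\langle b\rangle\int g(\A u_\ep)\zeta+o(1)\to\langle b\rangle\int g(u)\zeta,
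\]
by Rellich's theorem. Finally, $\zeta^0$ satisfies the Kirchhoff conditions because $X$ does. Therefore
\[
d\int u_\ep'(\zeta^0)'\,dm_\ep=-d\int u_\ep(\tau\otimes\tau:\nabla^2\zeta)^0\,dm_\ep\to-\int u\Delta\zeta.\qedhere
\]
\end{proof}

Let $S_\ep:=\inf_{u\neq0}\|u\|_\ep^2/|u|_p^2$, and let $S_0$ be the corresponding infimum on $\R^d$. Then $\JJ_\ep(1)=(\frac12-\frac1p)S_\ep^{p/(p-2)}$, and the minimizers are the multiples of action ground states.

\begin{lemma}\label{lem:S}
For $\ep>0$, $S_\ep$ is positive, attained and continuous in $\ep$. Moreover $S_\ep\to\infty$ as $\ep\to\infty$. As $\ep\to0$, we have $S_\ep\to S_0$, and positive ground states satisfy $\inf_y\|u_\ep-\varphi^y\|_\ep\to0$.
\end{lemma}

\begin{proof}
For $\ep\ge1$, the Sobolev inequality on each edge gives $S_\ep\ge c\,\ep^{(d-1)(1-2/p)}$. By rescaling, with $\theta=\theta_p$ and norms in $L^q(m_1)$,
\begin{equation}\label{eq:S}
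S_\ep=\inf_{u\in H^1(\G)\setminus\{0\}}\frac{\ep^{2\theta-2}d|u'|_2^2+\ep^{2\theta}|u|_2^2}{|u|_p^2}.
\end{equation}
Positivity and continuity follow. A minimizing sequence with $|u_n|_p=1$ does not vanish in $L^\infty$, so after translations it has a weak limit with $m:=|u|_p^p>0$. The Brezis--Lieb lemma gives $m^{2/p}+(1-m)^{2/p}\le1$. Hence $m=1$ and $u$ is a minimizer.

Testing with $\varphi^0$ and using \eqref{eq:poisson} gives $\limsup_{\ep\to0}S_\ep\le S_0$, that is, $\limsup\|u_\ep\|_\ep\le\|\varphi\|_{H^1}$. Since $\|u_\ep\|_\ep^2=|u_\ep|_p^p$, \eqref{eq:ext} yields $\|\A u_\ep\|_p\ge c$. By Lions' vanishing lemma \cite[Lemma I.1]{L}, every sequence $\ep\to0$ has a subsequence along which, after translations of the grid, $\A u_\ep\rightharpoonup u\ne0$. By \eqref{eq:weak}, $u\geq0$ solves \eqref{eq:nls}, so $u=\varphi(\cdot-y)$. Then \eqref{eq:poisson} and \eqref{eq:weak} give
\[
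\|u_\ep-\varphi^y\|_\ep^2=\|u_\ep\|_\ep^2-\|\varphi\|_{H^1}^2+o(1)\le o(1),
\]
which proves both remaining claims.
\end{proof}

\section{Approximate solutions of every order}\label{sec:approx}

A \emph{profile} is a finite sum of products $a(z)b(s)$, with $a\in\mathscr E_1$ and $b$ polynomial on each edge of $\K$. It is \emph{admissible} if each $b$ is continuous and satisfies the Kirchhoff conditions. In that case $U^y$ is continuous and satisfies them too, and
\[
(U^y)'=(\mathsf DU)^y,\qquad\mathsf D:=\ep^{-1}\partial_s+\tau\cdot\nabla_z .
\]
Set $R(U):=-d\,\mathsf D^2U+U-f(U)$.

\begin{proposition}\label{prop:approx}
There are admissible profiles $U_k$, with $U_0,U_1,U_2$ as in Theorem \ref{thm:action}(ii), and numbers $j_k$ with the following property. For every $N\geq1$, the sum $U=\sum_{k\le N+1}\ep^kU_k$ satisfies, uniformly in $y$,
\begin{equation}\label{eq:approx}
|R(U)|\le C\ep^Ne^{-|z|/2},\qquad J_{1,\ep}(U^y)=\sum_{k<N}j_k\ep^k+O(\ep^N).
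\end{equation}
Moreover $j_0=\JJ_0(1)$, $j_2=-c_\G\|\Delta\varphi\|_2^2$, and $j_k=0$ for odd $k$.
\end{proposition}

\begin{proof}
\emph{Part 1: the formal series.} Write $U_k=a_k(z)+V_k(z,s)$ with $\langle V_k\rangle=0$, and take $U_0=\varphi$, $V_1=0$. Expanding $f$ about $\varphi$, we have formally $R(\sum\ep^kU_k)=\sum_{k\ge0}\ep^kR_k$, where
\[
R_k=-d\,\partial_s^2V_{k+2}-2d\,\tau\cdot\nabla\partial_sV_{k+1}-d(\tau\cdot\nabla)^2U_k+U_k-f_k .
\]
Here $f_0=\varphi^{p-1}$. For $k\ge1$, the difference $f_k-(p-1)\varphi^{p-2}U_k$ depends only on $U_0,\dots,U_{k-1}$ and is a profile by Lemma \ref{lem:decay}. The choice $V_2=\chi:\nabla^2\varphi$ gives $R_0=0$.

Let $k\geq1$, and suppose that $U_0,\dots,U_{k-1},V_k,V_{k+1}$ have been chosen so that $R_0=\dots=R_{k-1}=0$. The first two terms of $R_k$ have zero mean, by admissibility and \eqref{eq:X}. Hence $\langle R_k\rangle=La_k-g_k$, with $g_k\in\mathscr E_1$ already determined. For any formal series with admissible coefficients, integration by parts produces no vertex terms and gives
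\[
\int\langle R(U)\nabla U\rangle\,dz=\int\nabla\Big\langle\frac d2(\mathsf DU)^2+\frac12U^2-\frac1pU^p\Big\rangle dz=0 .
\]
The coefficient of $\ep^k$ reads $\int\langle R_k\rangle\nabla\varphi=0$, that is, $\int g_k\nabla\varphi=0$. Lemma \ref{lem:decay} then provides $a_k$ with $\langle R_k\rangle=0$. The Kirchhoff Laplacian on $\K$ is invertible on functions of zero mean, so there is a unique admissible $V_{k+2}$ with $R_k=0$. Note that $g_1=0$, so $U_1=0$. By induction, $U_k(-z,s)=(-1)^kU_k(z,s)$.

\emph{Part 2: the remainders.} The truncated sum is $U=\varphi(1+t)$, with $|t|\le C_\delta\ep^2e^{\delta|z|}$ for every $\delta>0$. For all real $t$, the functions $f(1+t)$ and $|1+t|^p$ differ from their Taylor polynomials of degree $N-1$ at $0$ by at most $C(|t|^N+|t|^{N+p})$. Taking $\delta$ small and using \eqref{eq:poisson}, we obtain \eqref{eq:approx} with $j_k=\int\langle e_k\rangle dz$. Here $e_k$ is the coefficient of $\ep^k$ in $\frac d2(\mathsf DU)^2+\frac12U^2-\frac1pU^p$.

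\emph{Part 3: the coefficients.} By \eqref{eq:X}, $j_0=\JJ_0(1)$. For odd $k$ the function $e_k$ is odd in $z$, so $j_k=0$. Next,
\[
e_2=\frac d2(\partial_sU_2)^2+d(\tau\cdot\nabla\varphi)(\partial_sU_3+\tau\cdot\nabla U_2)+U_2\Delta\varphi .
\]
The term with $U_3$ has zero mean by \eqref{eq:X}, and $\Delta\varphi-d(\tau\cdot\nabla)^2\varphi=d\,\partial_s^2U_2$. Integrating by parts,
\[
j_2=-\frac d2\int\big\langle(\chi':\nabla^2\varphi)^2\big\rangle\,dz .
\]
For a symmetric matrix $A$, the mean of $(A\xi\cdot\xi)^2$ over the unit sphere is $\frac{2|A|^2+(\operatorname{tr}A)^2}{d(d+2)}$. Since $\hp$ is radial, Plancherel's theorem gives $j_2=-c_\G\|\Delta\varphi\|_2^2$.
\end{proof}

\section{Asymptotics of ground states: proof of Theorems \ref{thm:action}--\ref{thm:energy}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:action}]
Fix $N$ and take $U$ from Proposition \ref{prop:approx}, so that $\|U^y-\varphi^y\|_\ep\le C\ep$. By Lemma \ref{lem:S}, $\|u_\ep-\varphi^{\bar y_\ep}\|_\ep\to0$ for some $\bar y_\ep$. By \eqref{eq:poisson}, uniformly in $y$,
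\[
|u_\ep-U^y|_2=\|\varphi(\cdot-\bar y_\ep)-\varphi(\cdot-y)\|_2+o(1).
\]
So the left side has a minimum point $y_\ep=\bar y_\ep+o(1)$. The function $w_\ep:=u_\ep-U^{y_\ep}$ satisfies
\begin{equation}\label{eq:orth}
\|w_\ep\|_\ep\to0,\qquad\int w_\ep(\nabla U)^{y_\ep}\,dm_\ep=0 .
\end{equation}
After a translation of the grid, $y_\ep=O(\ep)$.

We claim that $\|w_\ep\|_\ep\le C\ep^N$. Otherwise $\ep^{-N}\|w_\ep\|_\ep\to\infty$ along a sequence of ground states with $\ep\to0$. We have
\[
-d\,w_\ep''+w_\ep=w_\ep\int_0^1f'(U^{y_\ep}+tw_\ep)\,dt-R(U)^{y_\ep}.
\]
Since $|U^{y_\ep}+tw_\ep-\varphi^0|_p\to0$, the integral differs from $f'(\varphi^0)$ by $o(1)$ in $L^{p/(p-2)}(m_\ep)$. By \eqref{eq:ext} and \eqref{eq:approx}, $v_\ep:=w_\ep/\|w_\ep\|_\ep$ therefore satisfies
\[
(v_\ep,\zeta)_\ep=(p-1)\int(\varphi^{p-2})^0v_\ep\zeta\,dm_\ep+o(1)\|\zeta\|_\ep\qquad\forall\zeta\in H^1(\G_\ep).
\]
By \eqref{eq:weak} and \eqref{eq:orth}, any weak limit $v$ of $\A v_\ep$ satisfies $Lv=0$ and $\int v\nabla\varphi=0$. Thus $v=0$. Taking $\zeta=v_\ep$ and using \eqref{eq:weak} with $g(t)=t^2$, we get $1=o(1)$. The claim follows.

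The claim gives (ii), because $\|\ep^{N+1}U_{N+1}^y\|_\ep\le C\ep^N$. It also gives $\JJ_\ep(1)=J_{1,\ep}(U^{y_\ep})+O(\ep^N)$. This proves (i), by \eqref{eq:approx}, \eqref{eq:scal} and $\|\Delta\varphi_\omega\|_2^2=\omega^{\beta+1}\|\Delta\varphi\|_2^2$.

For (iii), take $N=d+2$. By \eqref{eq:ext}, $\A u_\ep$ differs from the piecewise--affine interpolant of $\varphi(\cdot-y_\ep)$ by $O(\ep^2)$ in $H^1\cap L^\infty$. Taylor's formula on each simplex gives the upper bounds. On a fixed ball where $|\nabla^2\varphi|\ge c$, it also shows that $\nabla\varphi$ is at $L^2$ distance at least $c\ep$ from every field that is constant on each simplex. This is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
For $\ep\ge0$ let
\[
\Phi_\ep(\omega):=\JJ_\ep(\omega)-\frac{\omega\mu}2=\omega^\beta\JJ_{\ep\sqrt\omega}(1)-\frac{\omega\mu}2 .
\]
By Lemma \ref{lem:S}, $\ep\mapsto\JJ_\ep(1)$ is continuous and bounded away from zero on $[0,\infty)$. As $\beta>1$, $\Phi_\ep$ attains a negative minimum. As $\ep\to0$, its minimum points tend to the only minimum point $\omega_\mu$ of $\Phi_0$.

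We now argue as in \cite{DST}. If $v$ is an action ground state at frequency $\omega$ and $|tv|_2^2=\mu$, then
\[
E_\ep(tv)=J_{\omega,\ep}(tv)-\frac{\omega\mu}2\le\Phi_\ep(\omega).
\]
Conversely, let $|u|_2^2=\mu$ and $E_\ep(u)<0$. Then $\omega:=(|u|_p^p-d|u'|_2^2)/\mu$ is positive and $J_{\omega,\ep}'(u)u=0$, so $E_\ep(u)\ge\Phi_\ep(\omega)$. Hence $\EE_\ep(\mu)=\min\Phi_\ep$, this level is attained, and every energy ground state is an action ground state at a minimum point $\omega_\ep$ of $\Phi_\ep$.

Near $\omega_\mu$, $\Phi_\ep$ differs by $O(\ep^{2N})$ from $\sum_{k<N}j_{2k}\omega^{\beta+k}\ep^{2k}-\omega\mu/2$. This function is smooth in $(\omega,\ep^2)$ and uniformly convex in $\omega$, since $\Phi_0''(\omega_\mu)=(\beta-1)\mu/(2\omega_\mu)$. Its minimum value and minimum point are thus smooth in $\ep^2$. They differ from $\EE_\ep(\mu)$ and $\omega_\ep$ by $O(\ep^{2N})$ and $O(\ep^N)$ respectively. Expanding them gives the stated formulas. The last assertion follows from Theorem \ref{thm:action}(iii), scaling, and $\omega_\ep-\omega_\mu=O(\ep^2)$.
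\end{proof}

\section{Uniqueness and symmetry on cubic grids: proof of Theorem \ref{thm:unique}}\label{sec:unique}

In this section $\G$ is the cubic grid and $p$ is an integer. We replace $f(u)$ by $u^{p-1}$ and $|u|^p$ by $u^p$. Nothing changes for even $p$, while for odd $p$ all $H^1$ solutions of the new equation are nonnegative.

We first reduce the action to a functional on $\ep\Z^d$ whose Fourier kernels are positive near the coordinate axes. We then build exponentially accurate solutions with an arbitrary centre, and find how their action depends on the centre.

\subsection{Reduction to the vertices}
Put $h:=\ep^2/d$ and $\nu:=h^{1/(p-2)}$. On an edge rescaled to $[0,1]$, $v=\nu u$ solves $-v''+hv=v^{p-1}$. For small data $v(0)=a$, $v(1)=b$ and $h\in[0,1]$, there is a unique small solution. It is analytic in $(a,b)$ and is obtained by iterating $v=\ell+\Gamma v^{p-1}$, where $\ell$ solves the linear problem and $\Gamma$ is the Dirichlet Green operator. Write its action $\int_0^1(\frac12v'^2+\frac h2v^2-\frac1pv^p)$ as $Q(a,b)-H(a,b)$, with quadratic part
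\[
Q(a,b)=\frac\alpha2(a-b)^2+\frac\gamma2(a^2+b^2),\qquad\alpha=\frac{\sqrt h}{\sinh\sqrt h},\quad\gamma=\sqrt h\tanh\frac{\sqrt h}2 .
\]
The gradient of $Q-H$ is $(-v'(0),v'(1))$, whence $(a\partial_a+b\partial_b)H=\int_0^1\ell v^{p-1}$. The kernel of $\Gamma$ and the coefficients of $a,b$ in $\ell$ are positive. Therefore
\[
H=\sum_{n\in\D}H_n,\qquad\D:=\{2+m(p-2):m\ge1\},
\]
where $H_n$ is a symmetric homogeneous polynomial of degree $n$ with nonnegative coefficients, continuous in $h\in[0,1]$. Moreover $H_n(1,0)>0$, $H_n(1,1)\le C^n$ and $H_p=\frac1p\int_0^1\ell^p$.

Let $\psi(a)=a+\sum_{n\in\D}\psi_{n-1}a^{n-1}$ be a series to be chosen, and substitute $\nu u=\psi(\nu W)$ at the vertices. Solutions of \eqref{eq:nlsG} with $\nu|u|_\infty$ small correspond, with the same action, to critical points $W\in\ell^2(\ep\Z^d)$, with $\nu\|W\|_\infty$ small, of
\[
\Sa=\ep^{d-2}\nu^{-2}\sum_{x\in\ep\Z^d}\sum_{j=1}^d(Q-H)\big(\psi(\nu W(x)),\psi(\nu W(x+\ep e_j))\big).
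\]

For a symmetric polynomial $P=\sum_kc_ka^{n-k}b^k$ and vectors $\xi_1,\dots,\xi_n\in\R^d$ with sum in $2\pi\Z^d$, define
\[
\kappa[P]:=\frac1d\sum_{j=1}^d\sum_{k=0}^nc_k\,C_{j,k},\qquad C_{j,k}:=\binom nk^{-1}\sum_{\substack{I\subset\{1,\dots,n\}\\|I|=k}}\cos\Big(\sum_{l\in I}\xi_{l,j}\Big).
\]
Note that $C_{j,k}=C_{j,n-k}$. Let $A_n$ and $B_n$ be the parts of degree $n$ of $H(\psi(a),\psi(b))$ and $Q(\psi(a),\psi(b))$, and put $\kappa_n:=\kappa[A_n]-\kappa[B_n]$ for $n\in\D$. Write $W(x)=\int_\T F(\xi)e^{ix\cdot\xi}d\xi$, where $\T$ is the torus $[-\pi/\ep,\pi/\ep)^d$. Then
\begin{equation}\label{eq:Sa}
\frac{\Sa(F)}{(2\pi)^d}=\frac12\int_\T\sigma|F|^2-\sum_{n\in\D}\nu^{n-p}\int_{\xi_1+\dots+\xi_n=0\text{ in }\T}\kappa_n(\ep\xi_1,\dots,\ep\xi_n)\prod_lF(\xi_l),
\end{equation}
with $\sigma(\xi):=\ep^{-2}\big(4\alpha\sum_j\sin^2(\ep\xi_j/2)+2d\gamma\big)$. The Euler--Lagrange equation is $\sigma F=\M(F)$, where
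\begin{equation}\label{eq:M}
\M(F)(\xi):=\sum_{n\in\D}n\nu^{n-p}\int_{\xi_1+\dots+\xi_{n-1}=\xi}\kappa_n(\ep\xi_1,\dots,\ep\xi_{n-1},-\ep\xi)\prod_lF(\xi_l).
\end{equation}

Call $(\xi_1,\dots,\xi_n)$ \emph{$\eta$--axial} if $\sum_l|\xi_l|\le10$ and $\sum_l|\xi_{l,j}|\le\eta$ for all directions $j$ except at most one.

\begin{lemma}\label{lem:kernel}
There are $\eta\in(0,1)$ and a series $\psi$, convergent near $0$ and independent of $h$, such that for small $h$ the following holds. Everywhere $|\kappa_n|\le C^n$. At $\eta$--axial points, $\kappa_n\ge0$ for all $n\in\D$ and $\kappa_p\ge c$. Finally, $\kappa_p\to1/p$ as $h$ and all the $\xi_l$ tend to $0$.
\end{lemma}

\begin{proof}
Let $\lambda_n:=r^{-n}n^{-3}$. On power series without constant term, the norm $[g]:=\sup_n|g_n|/\lambda_n$ satisfies $[g\tilde g]\le C_0[g][\tilde g]$, with $C_0\ge1$ independent of $r$. Fix $r$ so small that $\sum_nH_n(1,1)(C_0r)^n\le1$. Take $\psi_1=1$ and $\psi_k=\delta r\lambda_k$ for $k+1\in\D$, with $\delta\in(0,1]$. Then $[\psi]=r$, so $A_n(1,1)\le\lambda_n$. The constants $c,C$ in the next three displays do not depend on $\delta,\eta,n,h$.

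The coefficients of $A_n$ are nonnegative. At an $\eta$--axial point, $\sum_jC_{j,k}\ge(d-1)(1-\eta)-1\ge-d\eta$, while $C_{j,0}=1$. Hence
\[
\kappa[A_n]\ge A_n(1,0)-\eta\lambda_n .
\]
Moreover
\[
A_n(1,0)\ge H_n(1,0),\qquad A_n(1,0)\ge pH_p(1,0)\psi_{n-p+1}\ge c\delta\lambda_n\quad\text{if }n>p .
\]
From $1-\cos t\le|t|$ we get $1-C_{j,k}\le10\min\{k,n-k\}/n$ at axial points. Thus, at such points,
\[
\kappa[B_n]=\frac1d\sum_{j=1}^d\sum_{k=1}^{n-1}\psi_k\psi_{n-k}\big(\gamma+\alpha(1-C_{j,k})\big)\le C\delta\lambda_n\Big(h+\frac1n\Big).
\]

Choose $n_0\geq p$ and $h_0$, independent of $\delta$, so that $A_n(1,0)-\kappa[B_n]\ge c\delta\lambda_n/2$ for $n>n_0$ and $h\le h_0$. Next fix $\delta$ so small that this difference is at least $H_n(1,0)/2$ for $n\le n_0$. It is then at least $c'\lambda_n$ for all $n\in\D$, with $c'\in(0,1)$, and we take $\eta=c'/2$. At arbitrary points the same formulas give $|\kappa_n|\le C\lambda_n$. Lastly, $\kappa_p$ is Lipschitz uniformly in $h$, and $\kappa_p(0)=H_p(1,1)+O(h)\to1/p$.
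\end{proof}

Let $\wt\kappa_n:=\max\{\kappa_n,0\}$. A tilde will mark every object built from $\wt\kappa_n$ instead of $\kappa_n$. Fix $\eta'>0$ with $\eta'(4\pi+\eta')\le\eta^2/4$. For $i\ne j$, Minkowski's inequality gives $(\sum_l\xi_{l,i})^2+(\sum_l|\xi_{l,j}|)^2\le(\sum_l|\xi_l|)^2$. With Lemma \ref{lem:kernel}, this shows that $\kappa_n\ne\wt\kappa_n$ at $(\xi_1,\dots,\xi_n)$ forces
\begin{equation}\label{eq:excess}
\begin{aligned}
\textstyle\sum_{l<n}|\xi_l|&\ge|\xi_n|_\infty+\eta'&&\text{if }\textstyle\sum_l\xi_l=0\text{ and }|\xi_n|\le5\pi/4,\\
\textstyle\sum_{l\le n}|\xi_l|&\ge2\pi+\eta'&&\text{if }\textstyle\sum_l\xi_l=2\pi e_1 .
\end{aligned}
\end{equation}

\subsection{A translation invariant problem}
Formula \eqref{eq:M} also defines $\M(v)$ for functions $v$ on $\R^d$. Let $\Omega:=\{|\ep\xi|\le5\pi/4\}$ and consider the equations on $\R^d$
\begin{equation}\label{eq:trunc}
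\sigma v=\mathbf 1_\Omega\,\M(v),\qquad\sigma\wt v=\mathbf 1_\Omega\,\wt\M(\wt v).
\end{equation}
We have $\sigma\le C(1+|\xi|^2)$ everywhere, $\sigma\ge c(1+|\xi|^2)$ on $\Omega\cup\T$, and $\sigma\to1+|\xi|^2$ locally uniformly.

Let $Y:=L^1\cap L^2$, and let $\varpi$ be $e^{t|\xi|}$ or $e^{t|\xi|_\infty}$, with $t\ge0$. These weights are submultiplicative. By Young's inequality, for every $A$ and for $\ep$ small depending on $A$,
\begin{equation}\label{eq:young}
\|\varpi(\M(v)-\M(w))\|_q\le C_A\|\varpi(v-w)\|_q\quad\text{if }\|\varpi v\|_1,\|\varpi w\|_1\le A,\quad q=1,2 .
\end{equation}
Likewise, each derivative of $\M:Y\to Y\cap L^\infty$ is bounded on bounded sets, uniformly for small $\ep$. The same holds for $\wt\M$ and, without weights, on $\T$.

We call a function \emph{symmetric} if it is real and invariant under permutations and sign changes of the coordinates. For $a>0$, we write $\OO[a]$ for a quantity that is $O(e^{-ta/\ep})$ for every $t<t_*$. Once $t_*>0$ is known, this notation absorbs powers of $\ep$.

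\begin{lemma}\label{lem:upper}
We have $\hp>0$ and $t_*>0$. For small $\ep$, \eqref{eq:trunc} has symmetric solutions $v,\wt v$ that tend to $\hp$ in $Y$ and locally uniformly. For every $t\in[0,t_*)$ and small $\ep$,
\begin{equation}\label{eq:upper}
\|e^{t|\xi|}v\|_Y+\|e^{t|\xi|}\wt v\|_Y\le C_t,\qquad\|e^{t|\xi|_\infty}(v-\wt v)\|_Y\le C_te^{-t\eta'/\ep}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Part 1: the limit.} As $p$ is an integer, the function with transform $|\hp|$ has no smaller $L^p$ norm than $\varphi$, and it has the same $H^1$ norm. It is thus a ground state with a positive maximum at $0$, so it equals $\varphi$ (compare \cite{BLS}). Hence $\hp\ge0$. Moreover
\[
\hp=\TT_0(\hp),\qquad\TT_0(v):=(1+|\xi|^2)^{-1}v^{*(p-1)}.
\]
So $\{\hp>0\}$, a neighbourhood of $0$, is stable under $(p-1)$--fold sums, and equals $\R^d$.

Let $x(t):=\|e^{t\min\{|\xi|,k\}}\hp\|_1$ and $A:=2\|\hp\|_1+2$. Splitting at $|\xi|=M$ gives $x(t)\le e^{tM}\|\hp\|_1+M^{-2}x(t)^{p-1}$. If $M^2=A^{p-1}$ and $e^{tM}\le2$, then $x(t)\le A$ implies $x(t)\le A-1$. By continuity, $x(t)\le A$ for all these $t$. Letting $k\to\infty$ shows that $t_*>0$.

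\emph{Part 2: existence.} Let $\TT_\ep:=\sigma^{-1}\mathbf 1_\Omega\M$. We claim that $\TT_\ep(\hp)\to\hp$ in $Y$ and $\TT_\ep'(\hp)\to\TT_0'(\hp)$ in operator norm. Indeed, the terms with $n>p$ are $O(\nu)$, the outputs with $|\xi|>M$ contribute $O(M^{-2})$, and the tails of the factors $\hp$ are small. In what remains all frequencies are bounded, so $p\kappa_p\to1$ and $\sigma\to1+|\xi|^2$ uniformly.

By the same splitting and the Arzel\`a--Ascoli theorem, $\TT_0'(\hp)$ is compact on $Y$. The kernel of $I-\TT_0'(\hp)$ is the transform of $\ker L$, spanned by the odd functions $\xi_j\hp$. So $I-\TT_0'(\hp)$ is invertible on symmetric functions, and
\[
v\mapsto v-(I-\TT_0'(\hp))^{-1}(v-\TT_\ep(v))
\]
is a contraction on a fixed small ball about $\hp$. The same applies to $\wt\M$. We obtain $v,\wt v\to\hp$ in $Y$, with
\begin{equation}\label{eq:diff}
\|v-\wt v\|_Y\le C\|\mathbf 1_\Omega(\M-\wt\M)(\wt v)\|_Y .
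\end{equation}
Local uniform convergence follows from \eqref{eq:trunc}, since $\M$ and $\wt\M$ are Lipschitz from bounded sets of $Y$ to $L^\infty$.

\emph{Part 3: weights.} Fix $t<t_*$ and now put $A:=\|e^{t|\xi|}\hp\|_1+2$. As $v$ has compact support, $x(t'):=\|e^{t'|\xi|}v\|_1$ is continuous. If $t'\le t$ and $x(t')\le A$, then \eqref{eq:trunc} and \eqref{eq:young} give
\[
x(t')\le A-2+e^{tM}\|v-\hp\|_1+CC_AAM^{-2}\le A-1,
\]
for $M$ large and then $\ep$ small. Hence $x(t)\le A$. The same splitting gives $\|e^{t|\xi|}v\|_2\le e^{tM}\|v\|_2+\frac12\|e^{t|\xi|}v\|_2$. The argument for $\wt v$ is identical.

Take $\varpi=e^{t|\xi|_\infty}$. The first line of \eqref{eq:excess} now gives $\|\varpi\mathbf 1_\Omega(\M-\wt\M)(\wt v)\|_Y\le Ce^{-t\eta'/\ep}$. Subtracting the equations in \eqref{eq:trunc} and splitting once more,
\[
\|\varpi(v-\wt v)\|_Y\le e^{tM}\|v-\wt v\|_Y+\tfrac12\|\varpi(v-\wt v)\|_Y+Ce^{-t\eta'/\ep}.
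\]
We conclude by \eqref{eq:diff}.
\end{proof}

The next lemma shows that the exponent $t_*$ is exact along the axes. Let $\mathbb B_s$ be the unit ball centred at $se_1$, and $g(s):=\operatorname{ess\,inf}_{\mathbb B_s}\wt v$.

\begin{lemma}\label{lem:lower}
We have $t_*<\infty$, and $\wt v\ge0$ for small $\ep$. For every $t>t_*$ and small $\ep$,
\[
g(s)\ge c_t(1+s)^{-2}e^{-ts}\qquad\text{for }0\le s\le\pi/\ep .
\]
\end{lemma}

\begin{proof}
Let $\wt v_\pm$ be the positive and negative parts of $\wt v$. For any fixed $M$ and small $\ep$, $\wt v_-$ vanishes on $\{|\xi|\le M\}$. Since $\wt\M(\wt v_+)\ge0$, we have $\sigma\wt v_-\le|\wt\M(\wt v)-\wt\M(\wt v_+)|$. By \eqref{eq:young}, $\|\wt v_-\|_1\le CM^{-2}\|\wt v_-\|_1$. Taking $M$ large gives $\wt v_-=0$.

All terms of $\wt\M(\wt v)$ are now nonnegative. Keep only $n=p$, with $\xi_3,\dots,\xi_{p-1}$ in the ball of radius $1/(2p)$ about $0$. Restrict first to $\xi_1\in\mathbb B_s$, $\xi_2\in\mathbb B_{s'}$, and then to $\xi_1\in\mathbb B_s$, $|\xi_2|\le3$. For $s,s'\ge0$ with $s+s'\le\pi/\ep$, the kernel is evaluated at axial points, so $\wt\kappa_p\ge c$. This yields
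\begin{equation}\label{eq:super}
g(s+s')\ge\frac{c_1\,g(s)g(s')}{(1+s+s')^2},\qquad g(s)\ge\frac{c_1}{(1+s)^2}\int_{\mathbb B_s}\wt v .
\end{equation}
Put $\bar g(s):=\frac{c_1}{81}(1+s)^{-2}g(s)$. Then $\bar g(s+s')\ge\bar g(s)\bar g(s')$ when $s/2\le s'\le2s$. Splitting $k=\lfloor k/2\rfloor+\lceil k/2\rceil$, we get by induction $\bar g(ks_0)\ge\bar g(s_0)^k$ for $ks_0\le\pi/\ep$. Taking $s_0=1$ and $\ep\to0$ gives $\hp\ge c^k$ on $\mathbb B_k$, so $t_*<\infty$.

Let $t_*<t'<t$. Since $\hp$ is radial, the definition of $t_*$ provides arbitrarily large $s_0$ with $\int_{\mathbb B_{s_0}}\hp\ge e^{-t's_0}$. By \eqref{eq:super}, we can thus fix $s_0$ such that $\bar g(s_0)\ge e^{-ts_0}$ for small $\ep$. It remains to write $s=ks_0+s'$ with $0\le s'<s_0$ and apply \eqref{eq:super} once more.
\end{proof}

\subsection{The barrier}
For $y\in\R^d$, let $F_y$ be the periodization on $\T$ of $e^{-iy\cdot\xi}v(\xi)$. Since $\sigma$ and the kernels are periodic, $\sigma F_y-\M(F_y)$ is the periodization of $-e^{-iy\cdot\xi}\mathbf 1_{\Omega^c}\M(v)$. By \eqref{eq:young} and \eqref{eq:upper},
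\begin{equation}\label{eq:res}
\big\|\nabla_y^k\big(\sigma F_y-\M(F_y)\big)\big\|_Y=\OO[5\pi/4]\qquad\text{for every }k\ge0 .
\end{equation}
Unfolding the integrals in \eqref{eq:Sa}, we find $\Sa(F_y)=\sum_{k\in\Z^d}P_ke^{-2\pi ik\cdot y/\ep}$, where
\[
\frac{P_k}{(2\pi)^d}=\frac12\int_{\R^d}\sigma(\xi)v(\xi)v\Big(\frac{2\pi k}\ep-\xi\Big)d\xi-\sum_{n\in\D}\nu^{n-p}\int_{\sum\xi_l=2\pi k/\ep}\kappa_n(\ep\xi_1,\dots,\ep\xi_n)\prod_lv(\xi_l).
\]
The map $k\mapsto P_k$ is symmetric, and \eqref{eq:upper} gives $|P_k|\le C_t\ep^{-2}e^{-2\pi t|k|/\ep}$ for $t<t_*$. With $b_\ep:=-4P_{e_1}$, we therefore have, in $C^2$,
\begin{equation}\label{eq:cos}
\Sa(F_y)=P_0-\frac{b_\ep}2\sum_{j=1}^d\cos\frac{2\pi y_j}\ep+\OO[2\sqrt2\,\pi].
\end{equation}
All of this also holds with tildes.

\begin{lemma}\label{lem:barrier}
As $\ep\to0$, $b_\ep$ is positive and $b_\ep=e^{-(2\pi t_*+o(1))/\ep}$.
\end{lemma}

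\begin{proof}
We already know that $b_\ep=\OO[2\pi]$. In the integrals defining $P_{e_1}$ we have $\sum|\xi_l|_\infty\ge2\pi/\ep$. So \eqref{eq:upper} and the second line of \eqref{eq:excess} give $b_\ep-\wt b_\ep=\OO[2\pi+\eta']$, and it suffices to bound $\wt b_\ep$ from below.

Let $y=\ep e_1/2$, $F:=\wt F_y$ and $Z:=\wt F_0-|F|$. As $\wt v\ge0$, on $\T$ we have
\[
0\le Z\le2\sum_{k\ne0}\wt v(\cdot+2\pi k/\ep).
\]
Hence $\|Z\|_Y=\OO[\pi]$, and $Z=0$ where $|\ep\xi|<3\pi/4$. On the support of $Z$ we thus have $\sigma\ge c\ep^{-2}$. The second derivative of the nonquadratic part of $\wt\Sa$ in the direction $Z$ is $O(\|Z\|_2^2)$. So $\wt\Sa$ is convex on the segment from $\wt F_0$ to $|F|$, and \eqref{eq:res} yields
\[
\wt\Sa(|F|)\ge\wt\Sa(\wt F_0)-\wt\Sa'(\wt F_0)Z=\wt\Sa(\wt F_0)+\OO[9\pi/4].
\]

On the other hand,
\[
\wt\Sa(F)-\wt\Sa(|F|)=(2\pi)^d\sum_{n\in\D}\nu^{n-p}\int_{\sum\xi_l=0\text{ in }\T}\wt\kappa_n\Big(\prod_l|F(\xi_l)|-\operatorname{Re}\prod_lF(\xi_l)\Big),
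\]
and every integrand is nonnegative. Keep only $n=p$ and $\xi_1,\dots,\xi_p\in\mathbb B_s$, with $s=2\pi/(p\ep)$. Then $\sum\xi_l=2\pi e_1/\ep$ in $\R^d$, and $\wt\kappa_p\ge c$. Since $2\pi/p<3\pi/4$, we have $F=e^{-iy\cdot\xi}\wt v$ on $\mathbb B_s$, so $\prod F(\xi_l)=-\prod\wt v(\xi_l)$. Thus $\wt\Sa(F)-\wt\Sa(|F|)\ge c\,g(s)^p$.

Adding the two estimates and using \eqref{eq:cos} and Lemma \ref{lem:lower}, we get for every $t>t_*$
\[
\wt b_\ep\ge c_t\,\ep^{2p}e^{-2\pi t/\ep}+\OO[9\pi/4].
\]
For $t$ close to $t_*$, the first term dominates both $\OO[9\pi/4]$ and $\OO[2\pi+\eta']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
\emph{Part 1: Lyapunov--Schmidt reduction.} Given $y$, we look for $\lambda\in\R^d$ and $w\in Y$ on $\T$, with $w(-\xi)=\overline{w(\xi)}$, such that
\begin{equation}\label{eq:LS}
F_y+w-\sigma^{-1}\M(F_y+w)=\lambda\cdot\nabla_yF_y,\qquad\int_\T\sigma w\,\overline{\nabla_yF_y}=0 .
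\end{equation}
By \eqref{eq:upper}, $F_y\to e^{-iy\cdot\xi}\hp$ and $\sigma F_y\to(1+|\xi|^2)e^{-iy\cdot\xi}\hp$ in $Y$, together with all $y$--derivatives. Here functions on $\T$ are extended by zero.

The system is equivariant under $\ep\Z^d$, so we may assume $y=O(\ep)$. Extend its linearization at $(0,0)$ by the identity on functions supported outside $\T$. As in Part 2 of Lemma \ref{lem:upper}, this operator converges in norm to
\[
(w,\lambda)\mapsto\Big((I-\TT_0'(\hp))w+i\lambda\cdot\xi\,\hp,\ \int(1+|\xi|^2)\,w\,i\xi\hp\Big).
\]
The limit is Fredholm of index zero. It is injective: pairing the first component with $(1+|\xi|^2)\xi\hp$ gives $\lambda=0$, and then $w$ is a combination of the $\xi_j\hp$, which the second component forces to vanish. So the linearizations are uniformly invertible.

By the implicit function theorem and \eqref{eq:res}, \eqref{eq:LS} has a unique solution $(w(y),\lambda(y))$ in a ball whose radius does not depend on $\ep$. This solution is smooth in $y$. Differentiating \eqref{eq:LS} and using \eqref{eq:res} shows that it is $\OO[5\pi/4]$ in $C^2$.

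Let $\Pi(y):=\Sa(F_y+w(y))$. By \eqref{eq:LS},
\[
\nabla\Pi=(2\pi)^d\int_\T\sigma\,(\lambda\cdot\nabla_yF_y)\,\overline{\nabla_y(F_y+w)},
\]
and the matrix acting on $\lambda$ tends to an invertible Gram matrix. Hence $\nabla\Pi(y)=0$ if and only if $F_y+w(y)$ is a critical point of $\Sa$.

By Taylor's formula and \eqref{eq:res}, $\Pi(y)-\Sa(F_y)=\OO[5\pi/2]$ in $C^2$. Both $5\pi/2$ and $2\sqrt2\,\pi$ exceed $2\pi$. So \eqref{eq:cos} and Lemma \ref{lem:barrier} give
\begin{equation}\label{eq:Pi}
\Pi(\ep z)=P_0-\frac{b_\ep}2\Big(\sum_{j=1}^d\cos2\pi z_j+o(1)\Big)\qquad\text{in }C^2(\R^d/\Z^d).
\end{equation}
Thus $\Pi$ has exactly $2^d$ critical points modulo $\ep\Z^d$. By uniqueness, $w(y)$ is equivariant under the symmetries of the grid, so $\Pi$ is even in each variable. Its critical points are therefore precisely the points of $\frac\ep2\Z^d$. Each of them gives a nontrivial solution of \eqref{eq:nlsG}, with action $\Pi(y)$, invariant under the symmetries of the grid that fix $y$. In particular $\JJ_\ep(1)\le\Pi(0)$.

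\emph{Part 2: ground states.} Let $u_\ep$ be a positive ground state. Apply Theorem \ref{thm:action}(ii) with $N>d$, and translate so that the centre is $O(\ep)$. By \eqref{eq:ext}, $|u_\ep|_\infty\le C$, so $W=\nu^{-1}\psi^{-1}(\nu u_\ep)$ is a critical point of $\Sa$. Since $\|\cdot\|_{L^1(\T)}\le C\ep^{-d/2}\|\cdot\|_{L^2(\T)}$, the transform of the vertex values of $u_\ep$ tends to $\hp$ in $Y$. So does the transform $F$ of $W$, because $Y$ is an algebra under convolution on $\T$.

The maps $y\mapsto\int\sigma(F-F_y)\overline{\nabla_yF_y}$ then converge in $C^1$ near $0$ to a map with a nondegenerate zero at $0$. They therefore vanish at some $y=o(1)$. For this $y$, the pair $(F-F_y,0)$ is a small solution of \eqref{eq:LS}. Hence $F=F_y+w(y)$ and $y\in\frac\ep2\Z^d$.

Since $\Pi(y)=\JJ_\ep(1)\le\Pi(0)$, \eqref{eq:Pi} forces $y\in\ep\Z^d$. So $u_\ep$ is a translate of the solution given by $F_0+w(0)$, which proves (i). Evaluating \eqref{eq:Pi} at $z=\frac12(e_1+\dots+e_m)$ proves (ii).
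\end{proof}

\section{Gagliardo--Nirenberg optimizers: proof of Theorem \ref{thm:GN}}\label{sec:gn}

Take $p=q$. For $a,b>0$,
\[
\min_{\ep>0}\big(\ep^{2\theta-2}a+\ep^{2\theta}b\big)=C_\theta\,a^\theta b^{1-\theta},\qquad C_\theta:=\theta^{-\theta}(1-\theta)^{\theta-1}.
\]
We use this in \eqref{eq:S} and in its Euclidean analogue. Since $dm_1=dx/\rho$, we obtain
\[
\inf_{\ep>0}S_\ep=C_\theta\Big(\big(\rho\,d^{-d/2}\big)^{\frac{q-2}2}K_{q,\G}\Big)^{-2/q},\qquad S_0=C_\theta K_{q,\R^d}^{-2/q}.
\]
Since $c_\G>0$, Theorem \ref{thm:action}(i) gives $S_\ep<S_0$ for small $\ep$. This proves the strict inequality. By Lemma \ref{lem:S}, it also shows that $\inf_\ep S_\ep$ is attained at some $\ep_*\in(0,\infty)$. A minimizer in \eqref{eq:S} for $\ep=\ep_*$ then attains $K_{q,\G}$.

If $q=2+\frac4d$, then $\theta q=2$. The energy of a function of mass $\mu$ is then at least
\[
\frac12\|u'\|_{L^2(\G)}^2\Big(1-\frac2qK_{q,\G}\,\mu^{2/d}\Big),
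\]
with equality for optimizers. At the critical mass this bound vanishes, so an optimizer normalized to that mass is a ground state.\qed

\end{document}
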